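\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}
\def\Z{\mathbb Z}\def\U{\mathcal U}\def\T{\mathcal T}\def\St{\mathcal S}
\def\A{\mathcal A}\def\K{\mathcal K}\def\eps{\varepsilon}
\def\<{\langle}\def\>{\rangle}

\title{Universality for nucleation and growth in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\U_1$ and $\U_2$ be update families on $\Z^2$. Infect each site at rate $1$ if a rule of $\U_2$ applies to it, at rate $k/n$ if only a rule of $\U_1$ does, and at rate $1/n$ otherwise. Bollob\'as, Griffiths, Morris, Rolla and Smith asked when the origin is infected. We determine this time up to a polylogarithmic factor for every critical or subcritical $\U_2$ and every $\U_1$, under a standard voracity assumption when $\U_1$ is supercritical. If a single site can fill the plane under $\U_1$, and $n^\eps\le k\le n^{1-\eps}$, we determine it up to a constant factor. No symmetry is assumed.
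\end{abstract}

\maketitle

\section{Introduction}

The stable phase of a cold ferromagnet appears at rare nuclei and then spreads one layer at a time. Dehghanpour and Schonmann~\cite{DSa}, building on work of Kesten and Schonmann~\cite{KS}, modelled this by letting a site of $\Z^2$ become infected at rate $1/n$, $k/n$ or $1$ according as it has no, one, or several infected neighbours. They found the \emph{relaxation time} $\tau$, at which the origin is infected, up to a factor $n^{o(1)}$, and applied their method to the Ising model~\cite{DSb}. Cerf and Manzo~\cite{CMa,CMb} extended both results to all dimensions. Bollob\'as, Griffiths, Morris, Rolla and Smith~\cite{BGMRS} determined $\tau$ in the plane up to a constant factor, and more precisely in a large range of $k$.

All of these papers concern nearest-neighbour rules. The final problem of~\cite{BGMRS} asks for the order of $\tau$ when the rules are arbitrary. An \emph{update family} is a finite collection of non-empty finite subsets of $\Z^2\setminus\{0\}$, called \emph{rules}, and a rule $X$ \emph{applies} at $x$ if $x+X$ is infected. Given families $\U_1,\U_2$ and $1\le k\le n$, start with no infected sites. Infect $x$ at rate $1$ if a rule of $\U_2$ applies, at rate
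\[\delta=k/n\]
if only a rule of $\U_1$ applies, and at rate $1/n$ otherwise. Replacing $\U_1$ by $\U_1\cup\U_2$ changes nothing, so we assume that $\U_2\subset\U_1$. We write $[A]_i$ for the closure of $A$ under $\U_i$.

A direction $z\in S^1$ is \emph{stable} for a family if no rule lies in $H_z=\{x:\<x,z\><0\}$. Following Bollob\'as, Smith and Uzzell~\cite{BSU}, a family is \emph{supercritical} if some open semicircle contains no stable direction, \emph{subcritical} if every open semicircle meets the interior of the stable set, and \emph{critical} otherwise. Bootstrap percolation with one critical or subcritical family is described by the theorems of~\cite{BDMS} and~\cite{BBPS}. The central case for nucleation and growth is that of a supercritical $\U_1$ and a critical $\U_2$, and even its rough behaviour was left open in~\cite{BGMRS}.

For supercritical $\U_1$, let $\nu$ be the least size of a set with infinite $\U_1$-closure. We call $\U_1$ \emph{voracious} if $[Z_0]_1=\Z^2$ for some set $Z_0$ of size $\nu$. This is a weak form of the hypothesis under which Gravner and Griffeath~\cite{GG} studied first passage times for a single supercritical threshold rule. By a theorem of Bohman~\cite{Boh}, it holds for every supercritical threshold rule on a box neighbourhood. We assume that $\U_1$ is voracious, except in Theorem~\ref{thm:rest}$(a)$ and $(b)$.

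Let $\St$ be the stable set of $\U_2$; from now on stability refers to $\U_2$. It is a finite union of points and closed arcs. Each $z\in\St$ is thus \emph{isolated}, \emph{one-sided} (an endpoint of a maximal non-trivial arc), or \emph{interior}. Let $\T$ be the finite set of directions orthogonal to a coordinate axis or to a site of a rule of $\U_2$. Write $\<F;A,B\>$ for the set eventually infected from $F\cup[A]_1$ when $\U_2$ may be used everywhere, and $\U_1$ only at the sites of $B$.

\begin{defn}
For $z$ isolated or one-sided and $0\le a<\nu$, let $b_a(z)$ be the least size of a set $B$ such that $\<H_z;A,B\>\setminus H_z$ is infinite for some $A$ with $|A|\le a$. Given a time $t\le n$, put $p=t/n$. The \emph{speed} $v_z(y)$ of a side of length $y\ge1$ is defined by
\[
\phi_z(s)=\max_{0\le a<\nu}p^a(\delta s)^{b_a(z)},\qquad
\frac1{v_z(y)}=\min\big\{s>0:\ \min\{y,s\}\,\phi_z(s)\ge1\big\}.
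\]
Set $v_z=\delta$ if $z$ is interior, and $v_z=1$ if $z$ is unstable.
\end{defn}

\begin{defn}\label{def:stalled}
Let $\ell\ge w\ge\delta t\ge1$. Put $y_z=\ell/w$ if $z$ is one-sided, and $y_z=\ell$ otherwise. The box $\ell\times w$ is \emph{stalled} at time $t$ if one of the following holds.
\begin{enumerate}
\item[$(i)$] $\ell=w$, and every open semicircle contains a direction $z$ with $tv_z(w)\le\ell$.
\item[$(ii)$] There is $u\in\T$, with neither $u$ nor $-u$ interior, such that $tv_z(y_z)\le w$ for $z=\pm u$, and both open semicircles bounded by $\pm u$ contain a direction $z$ with $tv_z(w)\le\ell$.
\end{enumerate}
Let $\A(t)$ be the infimum of $\ell w$ over stalled boxes, and set
\[t_*=\inf\big\{t\ge n/k:\ (t/n)^\nu\A(t)\ge1\big\}.\]
\end{defn}

\begin{theorem}\label{thm:main}
Let $\U_1$ be voracious, let $\U_2$ be arbitrary, and let $1\le k\le n$. Then, with high probability as $n\to\infty$,
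\[(\log n)^{-C}\,t_*\ \le\ \tau+n/k\ \le\ (\log n)^C\,t_*,\]
where $C$ depends only on the two families. If $\U_2$ is not supercritical, the term $n/k$ may be omitted.
\end{theorem}

After taking logarithms, $t_*$ is defined by finitely many linear inequalities. So if $k=n^\kappa$ and $\U_2$ is not supercritical, then $\log\tau/\log n$ converges to a piecewise linear function of $\kappa$ with rational coefficients. For example, let $\U_1$ and $\U_2$ require three and four, respectively, of the eight nearest sites. Then $\nu=3$, each stable direction has $b_0=1$ and $b_1=0$, and
\[t_*=\max\big\{n/k,\ \min\{n^{5/7},(n^4/k)^{1/5}\}\big\}.\]
In particular the exponent does not depend on $k$ when $n^{2/7}\le k\le n^{3/7}$.

When every nucleation can grow, that is, when $\nu=1$, we also find the logarithmic corrections. Let $\U_2$ be critical and write $b(z)=b_0(z)$. For isolated or one-sided $z$ we have $v_z=V_{b(z)}$, where
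\[V_b(y)=\delta\min\big\{y^{1/b},\,\delta^{-1/(b+1)}\big\}.\]
Adapting the terminology of~\cite{BDMS}, set $\alpha(z)=0$ if $z$ is unstable, $\alpha(z)=b(z)$ if $z$ is isolated, and $\alpha(z)=\infty$ otherwise. Let $\alpha$ be the minimum over open semicircles of the maximum of $\alpha(z)$. The model is \emph{balanced} if $\alpha(z)\le\alpha$ on some closed semicircle. If it is not, the endpoints $\pm u$ of an optimal open semicircle are unique. The model has \emph{drift} if two opposite directions are one-sided.

For $\delta t\ge2$, let $\ell(t),w(t)\ge1$ be the solution of
\begin{equation}\label{eq:fix}
\ell=tV_\alpha(w),\qquad
w=\begin{cases}tV_\alpha(\ell)&\text{if the model is balanced,}\\ \max\{g_u(\ell),g_{-u}(\ell)\}&\text{otherwise.}\end{cases}
\end{equation}
Here $g_z(\ell)=tV_{b(z)}(\ell)$ for isolated $z$, and $g_z(\ell)=\big((\delta t)^{b(z)}\ell\big)^{1/(b(z)+1)}$ for one-sided $z$.

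\begin{theorem}\label{thm:sharp}
Let $\U_1$ be voracious with $\nu=1$, let $\U_2$ be any critical family, and let $n^\eps\le k\le n^{1-\eps}$ for a fixed $\eps>0$. Put
\[q_n=\frac{(\log\log n)^2}{\log n}\ \text{ if there is drift},\qquad q_n=\frac1{\log n}\ \text{ otherwise}.\]
Let $t_\dagger$ be the least $t\ge(n/k)\log n$ with $(t/n)\ell(t)w(t)\ge q_n$. Then $\tau=\Theta(t_\dagger)$ with high probability.
\end{theorem}

For example, if $\U_1$ consists of $\U_2$ and the one-neighbour rules, then $\delta\tau$ has order
\begin{align*}
&\max\big\{\log n,\ (kq_n)^{1/3}\delta^{1/3}\big\}&&\text{for the two-neighbour family, as in~\cite{BGMRS},}\\
&\max\big\{(kq_n)^{1/8},\ (kq_n)^{1/3}\delta^{5/18}\big\}&&\text{for the anisotropic family of~\cite{vEH},}\\
&\max\big\{(kq_n)^{1/6},\ (kq_n)^{1/3}\delta^{1/4}\big\}&&\text{for the Duarte family~\cite{Mou}.}
\end{align*}
Only the last of these has drift. In bootstrap percolation the factor $(\log\log n)^2$ occurs for every unbalanced family~\cite{BDMS}, so the universality classes here are different.

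Our last theorem gives the order of $\tau$ in three further cases. Parts $(a)$ and $(b)$ follow quickly from~\cite{BBPS,BDMS}. We write $\tau\asymp f$ if $\tau/f$ and $f/\tau$ are tight.

\begin{theorem}\label{thm:rest}
Let $n^\eps\le k\le n$.
\begin{enumerate}
\item[$(a)$] If $\U_1$ is subcritical, then $\tau\asymp n$.
\item[$(b)$] If $\U_1$ is critical, then $\tau\asymp np_c$, where $p_c$ is its critical probability on the torus $\Z_n^2$.
\item[$(c)$] If $\U_1$ is voracious and $\U_2$ is subcritical, then $\tau\asymp nk^{-2/(\nu+2)}$.
\end{enumerate}
\end{theorem}

By monotonicity in $k$, parts $(a)$ and $(b)$ give $\tau=n(\log n)^{O(1)}$ for every $k$ when $\U_1$ is not supercritical. These results do not settle the problem of~\cite{BGMRS} in full; Section~\ref{sec:open} lists what remains.

Section~\ref{sec:outline} outlines the proof. We grow a single droplet in Section~\ref{sec:growth}, and prove the upper bounds in Section~\ref{sec:upper}. Section~\ref{sec:speed} bounds the speed of growth, and Sections~\ref{sec:lower} and~\ref{sec:drift} contain the lower bounds. Theorem~\ref{thm:rest} is proved in Section~\ref{sec:rest}.

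\section{Outline of the proof}\label{sec:outline}

\subsection{A sketch}

By time $t$, groups of $\nu$ spontaneous infections have density about $p^\nu$, and these start droplets. Smaller groups form an inert \emph{dust}. A new row on the side of a droplet with normal $z$ is started by $a$ sites of dust and $b_a(z)$ slow infections. After a wait of $s$, such starting points have density $\phi_z(s)$. The row then spreads at speed $1$, so a given point can be reached from a stretch of length $\min\{y,s\}$. This explains the speed $v_z(y)$.

In a one-sided direction rows spread only one way. The $w$ rows on a side of length $\ell$ then form a staircase, and each must start on a terrace of length $\ell/w$. This explains $y_z$.

We show that a droplet which is not stalled can double its area quickly. Conversely, we show that an infected component with $N$ nuclei fits in a box only $O(N)$ times as long and as wide as a stalled one. These two facts give Theorem~\ref{thm:main}. For Theorem~\ref{thm:sharp}, the droplets act as the sites of a bootstrap percolation whose critical density is of order $q_n$. The difficulty in the lower bound is that large components keep growing by themselves, at an increasing speed. We handle this by tracing infections backwards along chains whose parts occupy disjoint time intervals, so that the available time is counted only once.

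\subsection{Conventions and basic facts}

The letters $c,C$ denote positive constants that depend only on $\U_1,\U_2,\eps$ and may change between occurrences. All rules lie in the disc of radius $R$. A region is infected if its lattice points are, and we ignore rounding. An event is \emph{very likely} if it fails with probability $O(n^{-M})$, where $M$ is large enough to absorb our union bounds, each over polynomially many events.

The speeds lie in $[\delta,1]$ and are non-decreasing in $y$ and $p$. Hence $\A$ is non-decreasing, $(\delta t)^2\le\A(t)\le t^2$, and $n/k\le t_*\le n$. Since $\tau\le n\log n$ with high probability, we may assume that $k\ge2$.

Give each site a Poisson clock of rate $1$. Each ring is independently \emph{spontaneous} with probability $1/n$ and \emph{slow} with probability $\delta-1/n$. A ring infects its site if it is spontaneous, if it is slow and a rule of $\U_1$ applies, or if a rule of $\U_2$ applies.

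\begin{lemma}\label{lem:basic}
In $[-n^3,n^3]^2$, and up to time $n^2$, the following are very likely.
\begin{enumerate}
\item[$(a)$] Every clock rings in every interval of length $\log^2n$. If $m$ distinct sites, each within distance $R$ of the previous one, ring in order in an interval of length $\Delta$, then $m\le C(\Delta+\log n)$.
\item[$(b)$] An infected translate of $Z_0$ infects the disc of radius $r$ around it within time $C(r+\log n)/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(a)$ is a union bound: from a given site and time, the expected number of such sequences is at most $(C\Delta)^m/m!$. For $(b)$, a bounded sequence of slow rings produces any unit translate of $Z_0$ from $Z_0$. The time needed to reach a given site is therefore dominated by a sum of $O(r+1)$ independent exponential variables of mean $2/\delta$.
\end{proof}

From now on an \emph{arc} is a component of $S^1\setminus\T$. On an arc, $\<x,\cdot\>$ has constant non-zero sign for every site $x$ of a rule of $\U_2$. This gives the following fact, whose first half is the quasi-stability lemma of~\cite{BSU}.

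\begin{obs}\label{obs:arcs}
Let $I$ be an arc with endpoints $z,z'$. Either $I$ is unstable and some $X\in\U_2$ satisfies $\<x,z\>\le0$ and $\<x,z'\>\le0$ for all $x\in X$, or $I$ is stable and every $X\in\U_2$ contains a site $x$ with $\<x,\cdot\>>0$ on $I$.
\end{obs}

If $z$ is one-sided, let $e_z\perp z$ be the unit vector pointing towards the adjacent unstable arc.

\subsection{The equations for a single nucleation}

\begin{lemma}\label{lem:fix}
In the setting of Theorem~\ref{thm:sharp}, the following hold for $\delta t\ge2$.
\begin{enumerate}
\item[$(a)$] There are $u\in\T$ and a unit vector $e\perp u$ such that $\alpha(z)\le\alpha$ whenever $\<z,e\>>0$. In the balanced case we may take $\alpha(u)\le\alpha$. Otherwise $\pm u$ are unique, and each is one-sided, or isolated with $b>\alpha$. There is drift if and only if both are one-sided.
\item[$(b)$] The solution of~\eqref{eq:fix} is unique and satisfies $\delta t\le w\le\ell\le t\sqrt\delta$. The box $\ell\times w$ is stalled, and $tv_z(y_z)\ge w$ for one of $z=\pm u$.
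\item[$(c)$] If the model is balanced and $\alpha=1$, then $\ell=w=t\sqrt\delta$. Otherwise $\ell\le(\delta t)^5$. In all cases, doubling $t$ multiplies $\ell$ and $w$ by at most $32$.
\item[$(d)$] At time $t_\dagger$ we have $w\ge n^c$, and $\ell/w\ge n^c$ if there is drift.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ In the balanced case, rotate the closed semicircle until its endpoints lie in $\T$. One endpoint remains in the original semicircle, and the open semicircle gains only unstable directions. In the unbalanced case both endpoints of an optimal semicircle have $\alpha(\cdot)>\alpha$, since otherwise a small rotation would give a closed semicircle. An open semicircle that avoids two opposite points has them as its endpoints, which gives the remaining claims.

$(b)$, $(c)$ The balanced case with $\alpha=1$ is a direct calculation. Otherwise~\eqref{eq:fix} reads $w=F_t(w)$, where $F_t$ is continuous and non-decreasing, $\delta t\le F_t(1)\le(\delta t)^2$, $F_{2t}\le4F_t$, and $F_t(\lambda w)\le\lambda^{1/2}F_t(w)$ for $\lambda\ge1$. This gives uniqueness and $(c)$. In the balanced case $\ell=w$ by symmetry.

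Since $V_b$ is non-increasing in $b$ and $\ell\ge\delta t$, we have $w\le\ell$. If $z$ is one-sided then $h=g_z(\ell)$ solves $h=tv_z(\ell/h)$, because $\ell\le t$. Finally, every open semicircle contains an interior direction or an isolated one with $b\ge\alpha$, and hence a direction with $v_z\le V_\alpha$. This proves $(b)$.

$(d)$ By $(c)$, either $w\ge\delta^{-1/2}$, or $(\delta t_\dagger)^{11}\ge kq_n$. With drift, $w\le(\delta t\ell)^{1/2}$ and $\ell/(\delta t)=V_\alpha(w)/\delta\ge n^c$.
\end{proof}

\section{The growth of a droplet}\label{sec:growth}

Given $z\in\T$, a \emph{row} is a lattice line orthogonal to $z$. If $z$ is isolated or one-sided then $1\le b_0(z)<\infty$. Indeed, $\U_1$ has no stable direction, so it can infect a long segment of the row next to $H_z$, and this segment grows by Observation~\ref{obs:arcs}. The next lemma adapts an idea of~\cite{BDMS}.

\begin{lemma}\label{lem:trigger}
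Let $z$ be isolated or one-sided, and let $a<\nu$. There are sets $A,B$ with $|A|\le a$ and $|B|\le b_a(z)$, a finite set $Z\subset\<H_z;A,B\>$ meeting the row $\<x,z\>=0$, and a non-zero lattice vector $g\perp z$, such that $Z+g\subset[H_z\cup Z]_2$.
\end{lemma}

\begin{proof}
Take $A,B$ from the definition of $b_a(z)$. Since $z$ is stable, the infinite set $\<H_z;A,B\>\setminus H_z$ lies in a strip, and it is unbounded in one direction along that strip. Beyond $[A]_1\cup B$ in that direction, cut the strip into lattice translates of a piece of length greater than $R$.

Everything infected beyond a piece lies in the $\U_2$-closure of $H_z$ and the infected sites of that piece. So every piece contains infected sites, and two pieces have the same pattern. This gives $Z$ and $g$. Finally, translate $A,B,Z$ towards $H_z$ until $Z$ meets the first row. The inclusions are preserved, by monotonicity.
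\end{proof}

A \emph{polygon} is a convex polygon with a side of length at least $C$ for each outward normal in $\T$, and no other sides. Fix an infected polygon $P$ and a non-interior $z\in\T$ whose side has length $\lambda$. Let $P'$ be obtained by moving this side outwards by $h\le c\lambda$.

Suppose that the rows below a new row are infected, and that the new row contains an infected segment of length $C$ at distance at least $C$ from its ends. By Observation~\ref{obs:arcs}, $\U_2$ extends the segment site by site, up to the corner, on each side where the adjacent arc is unstable. It thus extends both ways, unless $z$ is one-sided, in which case it extends towards $e_z$.

\begin{lemma}\label{lem:track}
Suppose that the new rows are crossed, at distance at least $C$ from their ends, by an infected strip of width $C$ in a fixed transversal direction. Then $O(\lambda)$ steps of $\U_2$-bootstrap percolation infect $P'$ or, if $z$ is one-sided, the part of $P'\setminus P$ beyond the strip in direction $e_z$.
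\end{lemma}

\begin{proof}
Give each site a value equal to its distance from the strip along its row, plus a large constant times the index of the row. In the extension just described, a site needs only sites of $P$, of the strip, or of smaller value. There are $O(\lambda)$ values.
\end{proof}

In the rest of this section we work in one of two settings. In the first, $L=\log^2n$, the speeds are computed at a time $t\in[1/\delta,n/2]$, and growth starts after time $Lt$. By then, very likely, $[A]_1$ is infected for each relevant translate $A$ of a set from Lemma~\ref{lem:trigger} that was spontaneously infected by time $t$. In the second setting, $\nu=1$ and $L=1$.

\begin{lemma}\label{lem:advance}
Let $y=\lambda/h$ if $z$ is one-sided, and $y=\lambda$ otherwise. Suppose that $y\ge CL$, that $h\ge\log n$, and that $P$ is infected at a given time. Then, very likely, $P'$ is infected within a further time
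\[O\big(Lh/v_z(y/L)+\lambda\big).\]
If $z$ is one-sided, this is claimed only for the part of $P'\setminus P$ beyond the midpoint of the side.
\end{lemma}

\begin{proof}
Put $s=1/v_z(y/L)$ and $m=\min\{cy,CLs\}$. Cut the new rows into blocks, using columns of width $m$ parallel to $z$. Choose one block in each row as its \emph{window}. If $z$ is not one-sided, all windows lie in the central column. If $z$ is one-sided, the first window lies a quarter of the way along the side, and each later one lies two columns further towards $e_z$. Their total displacement is at most $\lambda/8$, and we discard the blocks behind them.

The \emph{task} of a block is to infect it. For a window in the one-sided case, we require only a segment of length $C$ at its forward end. The \emph{prerequisites} of a task are the tasks in the same or adjacent columns of the $C$ preceding rows and, unless the block is a window, the next task towards the window in its own row. Each task has boundedly many prerequisites, and chains of prerequisites have length at most $D=C(h+\lambda/m)$.

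Divide time into rounds of length $C'Ls$, with $C'$ large. We claim that for each task and round there is an event of probability at least $c$, determined by the rings in that round, which completes the task if its prerequisites are complete. For a block other than a window, or for unstable $z$, it is enough that $O(m)$ specified clocks ring in order.

For a window with $z$ stable, let $a$ attain the maximum in $\phi_z(s)$, and note that $m\phi_z(s)\ge cL$. Take $A,B,Z,g$ from Lemma~\ref{lem:trigger}. For each residue class of the row modulo $g$, the middle third of the window contains $cm$ well-separated translates of this configuration that place a site of $Z$ in that class. Very likely, at least $cmp^a$ of them have their copy of $[A]_1$ infected. This is trivial if $a=0$, and otherwise follows from Chernoff's inequality, as $mp^a\ge c\log^2n$. We condition on this for all windows.

Each such translate produces its copy of $Z$ within time $s$ with probability at least $c(\delta s)^{b_a(z)}$, independently. So with probability at least $c$, every residue class receives a copy. A further $O(m)$ specified rings repeat these copies by $g$ until together they cover a segment of length $C$, and then extend that segment. This proves the claim.

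Call a task \emph{done} once it is complete and its prerequisites are done. If a task is not done after $J$ rounds, go backwards one round at a time, moving to a prerequisite whenever one was not done at the start of the round. We move at most $D$ times, and in every other round a specified event fails. The probability of this is at most
\[\sum_{i\le D}\binom Ji C^i(1-c)^{J-D},\]
which is at most $n^{-M}$ if $J$ is a large multiple of $D$. Since $LsD=O(Lsh+\lambda)$, we are done.
\end{proof}

Fix $u\in\T$ and a unit vector $e\perp u$. Let $P_0$ be the convex region with normals $\T$ circumscribed about the disc with diameter $[0,1]u$, and put
\[P(x,y)=[0,x]e+yP_0.\]
Its sides $\pm u$ have length at least $x$, and its other sides have length $\Theta(y)$. Comparing support functions gives two facts.
\begin{enumerate}
\item[(M1)] If $h\le cy$, advancing in turn each side $z$ with $\<z,e\>>0$ by $h\<z,e\>$ produces $P(x+h,y)$.
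\item[(M2)] If $h\le cx$, advancing the side $u$ by $h$ produces a polygon containing $Che+P(x-2Ch,y+h)$.
\end{enumerate}
In the next lemma, an $x\times y$ box has its sides of length $x$ orthogonal to $u$.

\begin{lemma}\label{lem:boxes}
Suppose that an $x\times y$ box, with $x\ge y\ge CL\log n$, is infected at a given time. The following are very likely, and the new boxes have deterministic positions.
\begin{enumerate}
\item[$(a)$] \emph{Stretching.} Suppose that an open semicircle bounded by $\pm u$ contains no interior direction, and that $v_z(cy/L)\ge v$ on it. For $y\le x'\le n^2$, an $x'\times cy$ box is infected within time $O(Lx'/v)$.
\item[$(b)$] \emph{Thickening.} Let $z\in\{u,-u\}$ be non-interior and $y\le h\le cx/L$. Put $y'=x/h$ if $z$ is one-sided, and $y'=x$ otherwise. A $cx\times h$ box is infected within time $O(Lh/v_z(cy'/L)+x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
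The box contains a translate of $P(cx,cy)$. For $(a)$, the semicircle contains no one-sided direction either, so we can perform (M1) $O(x'/y)$ times using Lemma~\ref{lem:advance}. For $(b)$, apply that lemma once. The newly infected region contains the required box.
\end{proof}

\section{The upper bounds}\label{sec:upper}

\begin{proposition}\label{prop:up1}
In the setting of Theorem~\ref{thm:main}, $\tau\le(\log n)^Ct_*$ with high probability.
\end{proposition}

\begin{proof}
Put $t=2t_*$ and $L=\log^2n$. We may assume that $t\le n/2$. We first show that a copy of $Z_0$ infected by time $t$ very likely infects a box of area at least $L^4\A(t)$, in a deterministic relative position, by time $O(L^7t)$.

We maintain an infected $x\times y$ box with $x\ge y\ge L^2\delta t$. Lemma~\ref{lem:basic}$(b)$ provides an initial square, and restores the lower bound on $y$ after each step, in time $O(L^2t)$. Suppose that $xy<L^4\A(t)$, and put $w=y/L^2$.

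If $x<L^2y$, note that $w^2<\A(t)$, so the box $w\times w$ is not stalled. Hence $tv_z(w)>w$ on some open semicircle. This contains no interior direction, as $w\ge\delta t$. We may rotate it until its endpoints lie in $\T$, and these endpoints are not interior. Stretch a square of side $y/2$ inside our box to an $L^3y\times cy$ box. This takes time $O(L^6t)$.

If $x\ge L^2y$, the normals $\pm u$ of the box come from an earlier step of the first kind, so they are not interior. Put $\ell=x/L^4$. The box $\ell\times w$ is not stalled, so there are two possibilities. If $tv_z(w)>\ell$ on a semicircle bounded by $\pm u$, stretch to length $Kx$, for a large constant $K$. Otherwise $tv_z(y_z)>w$ for one of $z=\pm u$, and we thicken to width $Ky$. In either case the time taken is $O(L^5t+x)$.

Since speeds are at most $1$, we only stretch when $w<t$ or $\ell<t$ respectively, so $x=O(L^5t)$ throughout. Each step at least doubles the area, so there are $O(\log n)$ steps. This proves the claim.

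There are now at least $cL^4\A(t)\ge cL^4p^{-\nu}$ disjoint translates of $Z_0$ whose final box would contain the origin. Each is spontaneously infected by time $t$ with probability at least $(p/2)^\nu$, independently, so with high probability one of them is.
\end{proof}

\begin{proposition}\label{prop:up2}
In the setting of Theorem~\ref{thm:sharp}, $\tau=O(t_\dagger)$ with high probability.
\end{proposition}

\begin{proof}
Put $L=1$, $t=t_\dagger$, $\ell=\ell(t)$ and $w=w(t)$. Take $u,e$ from Lemma~\ref{lem:fix}.

\smallskip\noindent\textbf{Claim.} An infected site very likely infects an $\ell\times w$ box, in a fixed relative position, within time $O(t)$.

\smallskip
Suppose that an $\ell(r)\times w(r)$ box is infected and $w(r)\ge C\log n$. For a large constant $K$, stretch it to length $K^2\ell(r)$ and then thicken it to width $Kw(r)$. By Lemma~\ref{lem:fix}, this takes time $O(r)$ and produces an $\ell(2r)\times w(2r)$ box. The times form a geometric series, so it remains only to begin the iteration.

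If the model is balanced with $\alpha=1$, Lemma~\ref{lem:basic}$(b)$ gives a square of side $C\log n$ in time $O(\delta^{-1}\log n)$. The same two moves then double its side in time $O(1/\delta)$, until it reaches $w(2/\delta)=2\delta^{-1/2}$. The total time is $O(\delta^{-1}\log n)=O(t)$. In the other cases, start from $r=C\delta^{-1}\log n$. Lemma~\ref{lem:basic}$(b)$ gives the first box in time $O(\delta^{-1}\log^5n)$, which is $o(t)$ since $\delta t\ge n^c$. This proves the claim.

\smallskip
Now let $K$ be a new large constant, and use the nucleations up to time $Kt$. By time $O(t)$ they have produced $\ell\times w$ boxes, which we call \emph{seeds}. After thinning, each lattice position carries a seed independently with probability $q/(\ell w)$, where $q=Kq_n/2$. From here on we use only $\U_2$.

Choose a small constant $c_1$, and let $D(i,j)$ denote a translate of $P(ic_1\ell,jc_1^2w)$. A given $D(1,1)$ lies in a seed with probability at least $cq$. We use two moves, each depending on increasing events.

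A \emph{forward move} takes $D(i,j)$ to $D(i+1,j)$. For each side $z$ with $\<z,e\>>0$, we ask for a seed containing a strip of width $C$ and length $2c_1\ell$ that leaves the middle third of that side in direction $e$. Each of these events has probability at least $1-e^{-cqj}$. Given them, apply (M1) and Lemma~\ref{lem:track} repeatedly.

An \emph{upward move} takes $D(i,j)$ to $D(i-1,j+1)$, by (M2) and Lemma~\ref{lem:track}, provided $u$ is not one-sided. We ask for a seed containing a strip parallel to $u$ that crosses the new rows above the middle third of the side $u$. This has probability at least $1-e^{-cqi}$.

Let $J=n^\gamma$, where $\gamma>0$ is small and does not depend on $K$. We grow until $j=J$.

Without drift, we may assume that $u$ is not one-sided, by exchanging $u$ and $-u$. Stage $j$ takes $D(j,j)$ to $D(j+1,j+1)$ by two forward moves and one upward move. By Harris's inequality, the whole construction succeeds with probability at least
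\[cq\prod_{j\ge1}(1-e^{-cqj})^C\ge e^{-C/q}\ge n^{-C/K}.\]

With drift, $Jw=o(\ell)$ by Lemma~\ref{lem:fix}$(d)$. The upward move fills only the part of the new rows beyond the strip, but for $i\ge10$ it still produces a $D(1,j+1)$ in a fixed position at the forward end. Stage $j$ takes $D(1,j)$ to $D(1,j+1)$ by $i_j$ forward moves and one upward move. Let $j_0=Cq^{-1}\log(1/q)$, and take $i_j=9$ for $j<j_0$ and $i_j=q^{-3}$ for $j\ge j_0$. An early stage succeeds with probability at least $(cq)^C$. A later stage fails with probability at most $Cq^{-3}e^{-cqj}+e^{-c/q^2}$. So the construction succeeds with probability at least
\[\exp\big(-Cq^{-1}\log^2(1/q)\big)\ge n^{-C/K}.\]

In both cases the stages with $j\ge\log^3n$ very likely succeed for all relevant translates. The earlier stages depend only on seeds in a strip of height $O(w\log^3n)$. The final polygon has height $c_1^2Jw$. Hence there are $cJ/\log^3n$ translates of the construction whose final polygons contain the origin and whose early stages are independent. If $K$ is large, one of them succeeds with high probability.

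There are at most $J^2$ moves, each taking $O(J\ell)$ bootstrap steps. By Lemma~\ref{lem:basic}$(a)$ they take time $O(J^3\ell\log^2n)$. This is $o(t)$, because $\ell\le t\sqrt\delta$ and $\gamma$ is small.
\end{proof}

\section{Upper bounds on the speed of growth}\label{sec:speed}

Let $z$ be isolated or one-sided. The \emph{flat barrier} for $z$ is $H_z$. If $z$ is one-sided, fix $z'$ in the adjacent stable arc. The \emph{bent barrier} is $H_z\cup H_{z'}$, and we write $\K$ for the complementary cone. Both barriers are $\U_2$-closed, by Observation~\ref{obs:arcs}.

\begin{lemma}\label{lem:local}
There is a constant $\rho$ with the following property. If $|A|<\nu$, then $[A]_1$ lies within distance $\rho$ of $A$. If also $|B|<b_{|A|}(z)$ and $F$ is a barrier for $z$, then every site of $\<F;A,B\>\setminus(F\cup[A]_1)$ lies within distance $\rho$ of both $A\cup B$ and $F$.
\end{lemma}

\begin{proof}
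We use induction on the bounded quantity $|A|+|B|$, with $B=\emptyset$ for the first statement. The hypotheses pass to subsets, as $b_a(z)$ is non-increasing in $a$. If $A\cup B$ splits into two sufficiently distant parts, these do not interact and we are done. So assume that its diameter is bounded.

The first statement follows, since there are finitely many sets $A$ up to translation. In the second, nothing new is infected if $A\cup B$ is far from $F$, or deep inside it. For the flat barrier there remain finitely many cases, up to translation along its boundary. Each gives a finite set, by the definition of $b_a(z)$.

For the bent barrier, if $A\cup B$ is far from $H_{z'}$, the evolution is the same as for the flat one. Otherwise take $z''$ in the same arc, with $z'$ strictly between $z$ and $z''$. Choose $x_0$ at bounded distance from $A\cup B$ so that $x_0+(H_z\cap H_{z''})$ contains $[A]_1\cup B$. The union of this set with $F$ is $\U_2$-closed, since every rule contains a site whose inner products with $z,z',z''$ are all non-negative. It differs from $F$ only within a triangle of bounded size next to $H_{z'}$.
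\end{proof}

Fix $t\le n/\log n$. Let $\Xi$ be the set of sites in $[-n^2,n^2]^2$ with a spontaneous ring by time $t$. By Lemma~\ref{lem:basic}$(a)$, we may ignore spontaneous infections outside this square. Choose a constant $\rho_1$ large in terms of $\rho$, $R$, $\nu$ and the numbers $b_0(z)$.

A site of $\Xi$ is a \emph{nucleus} if at least $\nu$ sites of $\Xi$, including itself, lie within distance $2\rho_1$ of it. Otherwise it is \emph{dust}. The \emph{background} is the $\U_1$-closure of the dust. By a \emph{cluster} of a set we mean a component formed by joining sites at distance at most $2\rho+2R$. Clusters of dust have fewer than $\nu$ sites, so the background is the union of their closures. If $\nu=1$ it is empty.

The \emph{process generated by} a set of nuclei starts with these nuclei and the background infected, and runs until time $t$ with the given clocks and no spontaneous infections. The process generated by all nuclei dominates the original one. An infected site outside the background is \emph{live}, and $T(x)$ denotes its infection time.

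Let $r\ge0$, and let $W$ be a set of live sites containing all those infected by time $r$. The \emph{parents} of a live site $x\notin W$ are the live sites within distance $R$ that were infected before it. There is at least one, since the background is $\U_1$-closed. Sites of $W$ have no parents, and ancestors are defined by iteration. Given an ancestor $x'\in W$ of $x$, put
\[\Delta=T(x)-\max\{r,T(x')\}.\]
The very likely events in the next two lemmas depend only on the clocks. Their conclusions therefore hold simultaneously for all generating sets and all choices of $r$, $W$ and $x\notin W$.

\begin{lemma}\label{lem:interior}
Fix $z$ in a stable arc. Very likely, there is a path $x=x_0,x_1,\dots$ of successive parents, ending in $W$, such that $\<x_m-x,z\>\ge cm-C(\delta\Delta+\log n)$ for every $m$.
\end{lemma}

\begin{proof}
Call a site \emph{exceptional} if it was infected at a slow ring or lies within distance $\rho+R$ of $\Xi$. By Observation~\ref{obs:arcs}, any other site has a parent that increases $\<\cdot,z\>$ by at least $c$. Choose such a parent when possible, and any parent otherwise.

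On a given path of $m$ distinct sites, the probability that $j$ of them have slow rings in order in a given interval of length $\Delta$ is at most $2^m(\delta\Delta)^j/j!$. The probability that $j$ of them are near $\Xi$ is at most $2^m(Cp)^{cj}$, and $p=o(1)$. There are $n^{O(1)}C^m$ paths and intervals. So for any fixed $\theta>0$, very likely at most $\theta m+C(\delta\Delta+\log n)$ of the first $m$ sites are exceptional. Take $\theta$ small.
\end{proof}

The following is the main lemma for the lower bounds.

\begin{lemma}\label{lem:speed}
Fix a direction $z$ that is not an interior direction belonging to $\T$. Very likely, the following holds for all $1\le y\le n^4$. Suppose that either
\begin{enumerate}
\item[$(a)$] $f=\<\cdot,z\>$, and $x$ and its ancestors lie in a strip of width $y$ with a fixed normal other than $\pm z$; or
\item[$(b)$] $z$ is one-sided, $y\ge C$, and $f=\<\cdot,z-e_z/y\>$.
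\end{enumerate}
Then $x$ has an ancestor $x'\in W$ such that
\[f(x)-f(x')\le CE,\qquad\text{where}\quad E=\Delta\,v_z(Cy)+\log^2n.\]
In case $(b)$, also $|x-x'|\le Cy\big(E+|f(x)-f(x')|\big)$.
\end{lemma}

\begin{proof}
For interior $z$, use Lemma~\ref{lem:interior}. Otherwise let $C_1$ be a large constant and put $s=1/(C_1v_z(C_1y))$. If $s\le1$, which includes the unstable case, any path of parents will do, by Lemma~\ref{lem:basic}$(a)$. So assume that $z$ is isolated or one-sided and $s>1$. The definition of $v_z$ gives
\begin{equation}\label{eq:small}
\min\{y,s\}\,\phi_z(s)\le1/C_1.
\end{equation}

Divide time into \emph{periods} of length $s$. A site is \emph{marked} in a period if it has a slow ring in that period. It is \emph{hot} in a period if, for some $a<\nu$, the disc of radius $\rho_1$ around it contains at least $a$ sites of $\Xi$ and at least $b_a(z)$ marked sites. This has probability $O(\phi_z(s))$. A live site is called hot if it is hot in the period of its infection.

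\smallskip\noindent\textbf{Claim.} Let $x_0\notin W$ be live and not hot. Then $x_0$ has an ancestor $x_1$ that is in $W$, or was infected in an earlier period, or is hot. Moreover, $x_1-x_0$ lies within distance $C$ of the complement of $H_z$ in case $(a)$, and of $\K$ in case $(b)$.

\smallskip
Call sites of the three listed kinds \emph{stops}. Let $G$ consist of $x_0$ and the sites reached from it by passing to parents without visiting a stop. Let $F$ be a translate of the flat barrier in case $(a)$, or the bent barrier in case $(b)$. Place it so that $x_0$ is further than $\rho$ from $F$, but within bounded distance of the translated origin. If the claim fails, every stop that is a parent of a site of $G$ lies in $F$.

Let $B$ be the set of sites of $G$ marked in the period of $x_0$. Let $A$ be the union of the clusters of dust that come within distance $\rho+R$ of $G$. Induction on infection times gives $G\subset\<F;A,B\>$.

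Each cluster of $A\cup B$ comes within distance $\rho+R$ of a site of $G$, which is not hot. The disc of radius $\rho_1$ around that site contains fewer than $\nu$ sites of dust and fewer than $b_0(z)$ marked sites. As $\rho_1$ is large, the cluster cannot leave this disc. So if the cluster has $a$ sites of dust, then $a<\nu$ and it has fewer than $b_a(z)$ sites of $B$.

By Lemma~\ref{lem:local}, the clusters do not interact, and all live sites of $\<F;A,B\>$ lie within distance $\rho$ of $F$. This contradicts $x_0\in G$, and proves the claim.

\smallskip
Now build a chain of ancestors from $x$, stopping on arrival at a site $x'\in W$. From a site that is not hot, use the claim. From a hot site, move to the earliest infected site among itself and its ancestors within distance $2\rho_1$. Then, unless that site is in $W$, move to any of its parents.

Let $N$ be the number of moves of the second kind. The hot sites at which they begin are more than $2\rho_1$ apart. With $J=\lceil\Delta/s\rceil+1$, the chain has $O(J+N)$ steps, and each step lowers $f$ by at most $C$. Put $H=\max\{f(x')-f(x),0\}$. The steps $d$ of the chain satisfy
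\begin{equation}\label{eq:var}
\sum|f(d)|\le C(J+N+H),\qquad\sum|d|\le Cy(J+N+H).
\end{equation}
For the second bound, in case $(a)$ we have $|d|\le C(y+|f(d)|)$. In case $(b)$ we use that $f(d)\ge c|d|/y$ for $d\in\K$. Lemma~\ref{lem:basic}$(a)$ also gives $\sum|d|\le C(Js+\log n)$.

Suppose that $N\ge J+H+\log^2n$. Then the increments between our $N$ hot sites have total length $O(N\min\{y,s\})$, and their $f$-increments have total absolute value $O(N)$. Their periods form a monotone sequence with range at most $N$. Hence there are at most $n^{O(1)}(C\min\{y,s\})^N$ choices for these sites and periods, where $C$ does not depend on $C_1$. The events that they are hot are independent. By~\eqref{eq:small}, the probability that such a sequence exists is at most
\[n^{O(1)}\sum_{N\ge\log^2n}(C/C_1)^N.\]

So, very likely, $N<J+H+\log^2n$. If $f(x')\le f(x)$ then $H=0$, and the chain has $O(E)$ steps. This gives the first assertion, and~\eqref{eq:var} gives the second.
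\end{proof}

\section{The general lower bound}\label{sec:lower}

Join two live sites if they are within distance $R$, and call the resulting classes \emph{components}. We regard the nuclei as being added one at a time at time $0$. One infection joins at most five components. This gives the usual Aizenman--Lebowitz property~\cite{AL}: a component with at least $N$ nuclei contains one, possibly from an earlier time, with between $N$ and $7N$ nuclei.

Fix a box $\ell\times w$ together with directions as in part $(i)$ or $(ii)$ of Definition~\ref{def:stalled}. The speed is the same for all interior directions, and for all unstable ones. So, by compactness, we may take these directions from a fixed finite set whose interior members avoid $\T$. Suppose that for some $t_0,\lambda_0$ they satisfy the following stronger form of the inequalities in that definition:
\begin{equation}\label{eq:control}
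t_0v_z(\lambda w)\le\lambda\ell,\qquad t_0v_{\pm u}(\lambda y_{\pm u})\le\lambda w\qquad(1\le\lambda\le\lambda_0).
\end{equation}
The second inequality is required only in case $(ii)$. If $\nu=1$ then $v_z(\lambda y)\le\lambda v_z(y)$, so every box stalled at time $t_0$ satisfies~\eqref{eq:control} with $\lambda_0=\infty$.

\begin{lemma}\label{lem:size}
Assume~\eqref{eq:control}, $w\ge\log^4n$ and $t\le t_0\log n$. Put $\beta=Ce^{Ct/t_0}$. Very likely, in every generated process, every component with $N\le\lambda_0/\beta$ nuclei lies in a $\beta N\ell\times\beta Nw$ box of fixed orientation.
\end{lemma}

\begin{proof}
Let $Q$ be the convex set defined by $\<\cdot,z\>\le\ell$ for the chosen directions $z$ in the semicircles and, in case $(ii)$, by $f_{\pm u}\le w$. Here $f_z=\<\cdot,z\>$, unless $z$ is one-sided, in which case $f_z=\<\cdot,z-e_z/y\>$ with $y=C\ell/w$. For large $C$, the set $Q$ contains a disc of radius $cw$ about the origin and lies in an $O(\ell)\times O(w)$ box.

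Let $|\Gamma|_Q$ be the least $\lambda$ such that a translate of $\lambda Q$ contains the component $\Gamma$. Let $\mu(\Gamma)$ be $|\Gamma|_Q$ plus its number of nuclei, and put $\theta=C\log^2n/w$. Two intersecting translates of $\lambda Q$ and $\lambda'Q$ lie in a translate of $(\lambda+\lambda')Q$. So when one infection joins components $\Gamma_i$ into $\Gamma$,
\[|\Gamma|_Q\le\sum_i|\Gamma_i|_Q+\theta.\]

Next suppose that a component $\Gamma$ at time $r+\Delta$ contains just one component $\Gamma'$ from time $r$. Apply Lemma~\ref{lem:speed} to each site of $\Gamma\setminus\Gamma'$ and each side of $Q$, with $W$ the set of sites live at time $r$. All ancestors lie in $\Gamma$, and $x'\in\Gamma'$. Provided that $C\mu(\Gamma)\le\lambda_0$, it follows from~\eqref{eq:control} that
\[|\Gamma|_Q\le|\Gamma'|_Q+C\mu(\Gamma)\Delta/t_0+\theta.\]
For $\Delta\le ct_0$ this gives $\mu(\Gamma)\le e^{C\Delta/t_0}(\mu(\Gamma')+\theta)$.

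The history of a component with $N$ nuclei is a tree with $O(N)$ branches. Cut each branch into $O(\log n)$ intervals of length at most $ct_0$. Along any path from a leaf to the root, the lengths sum to at most $t$. Hence
\[\mu(\Gamma)\le e^{Ct/t_0}\big(N+O(N\theta\log n)\big)\le2Ne^{Ct/t_0}.\]
The proviso follows by induction on the order of infection, since one infection increases the total of $\mu$ by at most $1+\theta$.
\end{proof}

Put $q=\beta^2p^\nu\ell w$. Among any $N$ nuclei, $\lceil cN\rceil$ are more than $4\rho_1$ apart, and such sites are nuclei independently, each with probability $O(p^\nu)$. So the probability that a given $2\beta N\ell\times2\beta Nw$ box contains $N$ nuclei is at most
\begin{equation}\label{eq:count}
(CqN)^{\lceil cN\rceil}.
\end{equation}

\begin{lemma}\label{lem:criterion}
In the setting of Lemma~\ref{lem:size}, if $q\le c/\log n$ and $\lambda_0\ge C\beta\log n$, then $\tau>t$ with high probability.
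\end{lemma}

\begin{proof}
Let $N_0$ be a large constant times $\log n$. By~\eqref{eq:count} and a union bound, with high probability no component ever has between $N_0$ and $7N_0$ nuclei. So all components have fewer than $N_0$. If the origin is live, then for some $N<N_0$ the $2\beta N\ell\times2\beta Nw$ box centred on it contains $N$ nuclei. By~\eqref{eq:count} this has probability $O(q)$. The origin lies in the background with probability $O(p)$.
\end{proof}

\begin{proposition}\label{prop:low1}
In the setting of Theorem~\ref{thm:main}, $\tau+n/k\ge t_*/\log^{10}n$ with high probability.
\end{proposition}

\begin{proof}
Write $\Lambda=\log n$. We may assume that $\delta t_*\ge\Lambda^{10}$. At time $t_1=t_*/2$ there is a stalled box $\ell'\times w'$ with $(t_1/n)^\nu\ell'w'<1$. Keep its directions, and put
\[t=t_0=t_1/\Lambda^4,\qquad w=w'/\Lambda^2,\qquad\ell=\max\{w,\ell'/\Lambda^4\},\qquad\lambda_0=\Lambda^2.\]
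Then~\eqref{eq:control} follows from the monotonicity of the speeds, except when $z=\pm u$ is one-sided and $\ell=w$. In that case $\lambda p<1$, so only the term $a=0$ can contribute to $v_z(\lambda)$. Thus $v_z(\lambda)\le\lambda\delta\le\lambda w'/t_1$, and~\eqref{eq:control} holds again. Since $q=O(\Lambda^{-4})$, Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{proposition}\label{prop:low2}
In the setting of Theorem~\ref{thm:sharp}, $\tau\ge c(n/k)\log n$ with high probability. If there is no drift, then $\tau\ge ct_\dagger$ with high probability.
\end{proposition}

\begin{proof}
Every stable direction has $v_z(y)\le\delta y$, so the square of side $k^{1/8}$ is stalled at time $t_0=1/\delta$. For $t=c_0t_0\log n$ we have $q\le Cn^{Cc_0}k^{-3/4}\log n$. Lemma~\ref{lem:criterion} applies if $c_0$ is small.

For the second statement we may therefore assume that $t_\dagger>(n/k)\log n$, so that $(t_\dagger/n)\ell(t_\dagger)w(t_\dagger)=q_n$. Use the stalled box $\ell(t_\dagger)\times w(t_\dagger)$, with $t_0=t_\dagger$ and $t=c_0t_\dagger$. Then $q\le Cc_0/\log n$, and Lemma~\ref{lem:criterion} applies again.
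\end{proof}

\section{The lower bound with drift}\label{sec:drift}

\begin{proposition}\label{prop:drift}
In the setting of Theorem~\ref{thm:sharp}, if there is drift, then $\tau\ge ct_\dagger$ with high probability.
\end{proposition}

The distinction between long and tall components, and the use of tilted stable directions, follow the treatment of unbalanced bootstrap percolation in~\cite{BDMS}. Here we must also account for the growth of each component by itself.

As above, we may assume that $(t_\dagger/n)\ell w=q_n$, where $\ell=\ell(t_\dagger)$ and $w=w(t_\dagger)$. Put $t_0=t_\dagger$ and $t=c_0t_\dagger$, and in this section let $q=p\ell w=c_0q_n$. The small constant $c_0$ is chosen last, and no other constant depends on it. We measure lengths and heights in the coordinates
\[\xi=\<\cdot,e\>/\ell,\qquad\eta=\<\cdot,u\>/w.\]
Recall that $w\ge n^c$ and $\ell/w\ge n^c$.

By Lemma~\ref{lem:size}, a component with $N$ nuclei lies in a square of side $C_0N$ with integer corners. Call any $N$ nuclei in such a square an \emph{$N$-group}. By a first moment bound, given squares contain disjoint groups of sizes $N_1,\dots,N_j$ with probability at most
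\begin{equation}\label{eq:groups}
\prod_{i\le j}(CqN_i)^{N_i}.
\end{equation}

Let $X=q^{-1.1}$ and $Y=\gamma q^{-1}\log(1/q)$, where $\gamma$ is a small constant. Suppose that some component reaches length $X$ or height $Y$, and let $\Gamma$ be the first to do so, at time $t'$. It lies in an $8X\times8Y$ rectangle $\Pi$. We take the lower left corner of $\Pi$ to be that of the bounding rectangle of $\Gamma$, rounded down, so there are $n^{O(1)}$ choices of $\Pi$. The nuclei of $\Gamma$ generate exactly $\Gamma$ by time $t'$.

Let $\Sigma$ be a horizontal or vertical slab of $\Pi$, of large thickness $h$, such that $\Gamma$ has sites on both sides of it. Let $A^0$ be the set of nuclei of $\Gamma$ in $\Sigma$, and let $A^-$ and $A^+$ be those on its two sides. The \emph{islands} are the components at time $t'$ of the process generated by $A^0$.

\begin{lemma}\label{lem:cross}
Suppose that each island has at most $h/(10C_0)$ nuclei. Then, for one of the two signs, there is a chain in $\Gamma$ from the middle third of $\Sigma$ to $A^\pm$ that alternates between legs and jumps, with the following properties.
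\begin{enumerate}
\item[$(a)$] Each jump starts and ends within Euclidean distance $2R$ of an island, and different jumps use different islands.
\item[$(b)$] Each leg is trivial or goes from a site $x$ to an ancestor $x'$ given by Lemma~\ref{lem:speed}, and the durations $\Delta$ of the legs sum to at most $t$.
\end{enumerate}
The function $f$ used for the legs may be chosen after the sign.
\end{lemma}

\begin{proof}
In the process generated by $A^0\cup A^-$, up to time $t'$, call a site \emph{early} if it is infected strictly sooner than in the process generated by $A^0$. Every early site outside $A^-$ is within distance $R$ of an early site infected before it. Make the same definition for $A^+$.

Suppose that neither process has an early site in the middle third. Then the early sites of the two processes lie on opposite sides of it. In the $R$-neighbourhood of any site, their union therefore agrees with one of them. So the union is the process generated by $A^-\cup A^0\cup A^+$. It follows that all sites of $\Gamma$ in the middle third belong to islands. Then a single island crosses that third, which is impossible, as islands have extent at most $h/10$.

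So suppose that $A^0\cup A^-$ generates an early site in the middle third, and start there. Let $W$ consist of $A^-$ and the live sites within distance $R$ of an island. From an early site outside $W$, Lemma~\ref{lem:speed} gives a leg to a site $x'\in W$. This site is a parent of a site outside $W$. It therefore lies in no island, and so is early.

If $x'\notin A^-$, choose an island within distance $R$ of it. Jump to the first early site to be infected within distance $R$ of that island. Unless this site is in $A^-$, continue the jump to an early site within distance $R$ that was infected before it. Now repeat. Infection times decrease, so no island is used twice and the chain ends in $A^-$.
\end{proof}

Below, $\theta>0$ is a sufficiently small constant.

\begin{lemma}\label{lem:tall}
Let $\Sigma$ be a horizontal slab of height $h=q^{-3/4}$. If $\Gamma$ crosses it, then an event of probability at most $q^{ch}$, depending only on the nuclei in $\Sigma$, occurs.
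\end{lemma}

\begin{proof}
If an island has at least $\theta h$ nuclei, then $\Sigma$ contains an $N$-group with $\theta h\le N\le7\theta h$. By~\eqref{eq:groups} this has probability at most $q^{ch}$.

Otherwise apply Lemma~\ref{lem:cross}. By symmetry, suppose that the chain ends below $\Sigma$. Put $\vartheta=h/(100X)$, and use Lemma~\ref{lem:speed}$(b)$ with $z=u$ and $y=\ell/(\vartheta w)$. After division by $w$, the function is $f=\eta-\vartheta\xi$. It decreases along the chain by at least $h/3-8\vartheta X\ge h/4$.

By~\eqref{eq:control}, the values of $E/w$ for any $j$ legs sum to at most $C/\vartheta+o(j)=o(h+j)$. A jump across an island with $N$ nuclei changes $f$ by $O(N)$. So the islands on the chain contain at least $ch$ nuclei in total. Keep only the first $j$ of them, where $j$ is chosen so that their numbers of nuclei satisfy
\[\theta h\le N_1+\dots+N_j\le2\theta h.\]

Between the first and last of these islands, the decreases of $f$ sum to $O(h)$. The net change of $f$ is also $O(h)$, since both islands meet $\Sigma$. So the total variation of $f$ is $O(h)$. By the last assertion of Lemma~\ref{lem:speed}, the total variation of $\xi$ is $O(h/\vartheta)=O(X)$.

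We now count the possible squares for these groups. There are at most $C^h$ choices for $j$, the $N_i$, the first square and the rounded increments of $f$. There are at most $(CX)^j/j!\le e^h(CX/h)^j$ choices for the increments of $\xi$. Since $X/h=q^{-0.35}$, we have
\[(CX/h)(CqN)^N\le q^{N/20}\qquad(1\le N\le h).\]
Indeed, the left side is $O(q^{0.65})$ for $N=1$, and at most $Cq^{-0.35}(Cq^{1/4})^N$ for $N\ge2$. By~\eqref{eq:groups}, such a sequence of groups exists with probability at most $C^hq^{\theta h/20}\le q^{ch}$.
\end{proof}

\begin{lemma}\label{lem:long}
Let $\Sigma$ be a vertical slab of length $h=q^{-1.05}$. If $\Gamma$ crosses it, then an event of probability at most $e^{-c/q}$, depending only on the nuclei in $\Sigma$, occurs.
\end{lemma}

\begin{proof}
For each outer third of the $\xi$-range of $\Sigma$, let $U$ be the set of its points at distance more than $C_0+1$ from the $\xi$-coordinate of every nucleus in $\Sigma$. Consider three events.
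\begin{enumerate}
\item[(1)] $\Sigma$ contains an $N$-group with $\theta/q\le N\le7\theta/q$.
\item[(2)] In one of the outer thirds, $U$ has measure less than $q^{-1.04}$.
\item[(3)] $\Sigma$ contains disjoint groups, each of size between $2$ and $\theta/q$, with total size at least $1/q$.
\end{enumerate}
Event (1) has probability at most $e^{-c/q}$, by~\eqref{eq:groups}. For (2), disjoint columns of length $3(C_0+1)$ are free of nuclei independently, each with probability at least $e^{-CqY}\ge q^{0.005}$ if $\gamma$ is small. Chernoff's inequality bounds its probability by $e^{-1/q}$. For (3), give each $N$-group the weight $e^N$. By~\eqref{eq:groups}, the probability is at most
\[\exp\Big(-\frac1q+ChY\sum_{2\le N\le\theta/q}(CqN)^N\Big)=\exp\Big(-\frac1q+O(hYq^2)\Big)\le e^{-1/(2q)}.\]

Suppose that none of these events occurs. Every island then has fewer than $\theta/q$ nuclei, so Lemma~\ref{lem:cross} applies. By symmetry, suppose that the chain ends to the left of $\Sigma$. Use Lemma~\ref{lem:speed}$(a)$ with $y=8Yw$ and the direction $z$ from~\eqref{eq:control} that has $\<z,e\>>0$. Since $Yw=o(\ell)$, differences of $f/(\ell\<z,e\>)$ on $\Pi$ agree with differences of $\xi$ up to $o(1)$.

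By~\eqref{eq:control}, a leg of duration $\Delta$ therefore moves left by at most $CY\Delta/t+o(1)$. So the projections of the islands, enlarged by $1$ at each end, cover all but $O(Y)$ of the left third. Islands with one nucleus cover none of $U$. The others have fewer than $1/q$ nuclei in total, so they cover a set of measure $O(1/q)$. Thus $U$ has measure $O(Y)=o(q^{-1.04})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
If $\Gamma$ has height at least $Y$, it crosses $cYq^{3/4}$ disjoint slabs as in Lemma~\ref{lem:tall}. If it has length at least $X$, it crosses $cq^{-0.05}$ disjoint slabs as in Lemma~\ref{lem:long}. The slabs are determined by $\Pi$, and their events are independent. So the probability that $\Gamma$ exists is at most
\[o(1)+n^{O(1)}\Big(\exp\big(-cq^{-1}\log^2(1/q)\big)+\exp\big(-cq^{-1.05}\big)\Big).\]
Since $q=c_0(\log\log n)^2/\log n$, this is $o(1)$ if $c_0$ is small.

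So with high probability the component of the origin, if there is one, has length less than $X$ and height less than $Y$. If it has at least $\theta/q$ nuclei, then one of $q^{-O(1)}$ squares contains a group of size between $\theta/q$ and $7\theta/q$. This has probability $o(1)$. The probability that it has between $1$ and $\theta/q$ nuclei is at most $\sum_{N\le\theta/q}(CqN)^N=O(q)$. Hence $\tau>t$ with high probability.
\end{proof}

Theorem~\ref{thm:sharp} now follows from Propositions~\ref{prop:up2}, \ref{prop:low2} and~\ref{prop:drift}.

\section{The remaining cases}\label{sec:rest}

We use two results on bootstrap percolation started from a random set of density $p\to0$. For a subcritical family, the probability that the origin is ever infected tends to $0$~\cite[Theorem~1]{BBPS}. For a critical family there are $\alpha'\ge1$ and $j\in\{0,2\}$ such that, with high probability, the origin is infected after $\exp\big(\Theta(p^{-\alpha'}\log^j(1/p))\big)$ steps. Moreover, $p_c=\Theta\big((\log\log n)^j/\log n\big)^{1/\alpha'}$~\cite[Theorems~1.4 and~1.5]{BDMS}. By Lemma~\ref{lem:basic}$(a)$, chains of infections up to time $n$ have length $O(n)$.

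\begin{proof}[Proof of Theorem~\ref{thm:main}]
The displayed bounds follow from Propositions~\ref{prop:up1} and~\ref{prop:low1}, since $n/k\le t_*$. Suppose that $\U_2$ is not supercritical. The sites with a slow or spontaneous ring by time $(n/k)/\log^2n$ have density at most $1/\log^2n$. By the results above, with high probability they do not infect the origin in $O(n)$ steps of $\U_2$. So $\tau\ge(n/k)/\log^2n$, and the term $n/k$ may be omitted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rest}]
$(a)$ The origin has a spontaneous ring after an exponential time of mean $n$. Conversely, the set infected at time $c_0n$ lies in the $\U_1$-closure of a random set of density at most $c_0$.

$(b)$ With high probability, the spontaneous infections up to time $cnp_c$ do not infect the origin in $O(n)$ steps of $\U_1$, whereas those up to time $Cnp_c$ infect it in $\sqrt k$ steps. Very likely, each step takes time at most $\delta^{-1}\log^2n$. These steps therefore take time $o(np_c)$.

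$(c)$ Put $m=k^{\nu/(\nu+2)}$ and $t_1=m/\delta$, so that $(t_1/n)^\nu m^2=1$. By time $Kt_1$ there is an infected copy of $Z_0$ within distance $m$ of the origin, with probability at least $1-e^{-cK^\nu}$. Lemma~\ref{lem:basic}$(b)$ gives the upper bound.

For the lower bound, let $t=c_0t_1$. Choose $z_1,\dots,z_j$ in stable arcs, meeting every open semicircle, and fix a large constant $K$. Tile the plane by blocks of side $m$, and call a block \emph{seeded} if it is within distance $2RKm$ of a nucleus. The seeded blocks form a finitely dependent field of density $O(c_0^\nu)$. By~\cite{LSS}, this field is dominated by a product measure whose density tends to $0$ with $c_0$.

Let $x$ be the first live site of an unseeded block. For each $i$, follow the path of Lemma~\ref{lem:interior} in direction $z_i$ for $Km$ steps, with $W$ the set of live nuclei. It reaches a block that contained a live site earlier, and whose offset $x_i\in\Z^2$ satisfies $|x_i|\le2RK$ and $\<x_i,z_i\>\ge1$.

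Hence the blocks with live sites lie in the closure of the seeded blocks under the family of all such sets $\{x_1,\dots,x_j\}$. A neighbourhood of each $z_i$ is stable for this family, so the family is subcritical. The probability that the origin is live therefore tends to $0$ with $c_0$. The origin lies in the background with probability $o(1)$.
\end{proof}

\section{Open problems}\label{sec:open}

When $\nu\ge2$, the speed $v_z(y)$ can jump at the length where dust alone begins to start new rows. The bound $v_z(\lambda y)\le\lambda v_z(y)$ then fails, and we expect further logarithmic corrections near such lengths.

\begin{prob}
Determine $\tau$ up to a constant factor when $\U_1$ is voracious, $\nu\ge2$ and $\U_2$ is critical.
\end{prob}

If $\U_2$ is supercritical, Theorem~\ref{thm:main} does not determine $\tau$ when it is much smaller than $n/k$. Our results also exclude supercritical families $\U_1$ that are not voracious. There the smallest growing sets may produce rays that interact with one another. Even a single family of this kind needs a separate analysis; see~\cite{BGSW}.

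\begin{prob}
Find the exponent of $\tau$ for a natural class of non-voracious families $\U_1$, and for supercritical $\U_2$ in the range $\tau\ll n/k$.
\end{prob}

\end{document}
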